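\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Proper holomorphic maps]{A short proof of rigidity for proper holomorphic maps between bounded symmetric domains with small rank differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f\colon\Omega\to\Omega'$ be a proper holomorphic map between irreducible bounded symmetric domains with $2\le \operatorname{rank}\Omega'<2\operatorname{rank}\Omega-1$. Kim, Mok and Seo proved that $f$ splits into a standard embedding and a second holomorphic map if the domains have the same type, or have types III and I respectively. We give a short and elementary proof. Restricting $f$ to a subdomain of type III, we obtain from its radial limits a polynomial map that preserves orthogonality. One dimension count then shows that the differential of $f$ preserves the length of minimal tripotents, and a second one produces the standard embedding. The argument treats all pairs of domains of types I, II and III at once, and it also gives the nonexistence theorem of Kim, Mok and Seo.
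\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the structure of proper holomorphic maps between irreducible bounded symmetric domains when the rank of the target is not much larger than that of the source. No regularity at the boundary is assumed.

Rigidity of this kind goes back to Poincar\'e and Alexander for the ball, and to Tumanov--Henkin \cite{TH} for self-maps in higher rank. Mok and Tsai \cite{MT} introduced the method of radial limits on the product of a minimal disc and a characteristic subdomain. With it Tsai proved the following conjecture of Mok.

\begin{Thm}[Tsai \cite{Ts}]\label{tsai}
Let $\Omega,\Omega'$ be irreducible bounded symmetric domains with $\operatorname{rank}\Omega\ge\operatorname{rank}\Omega'\ge2$. Then every proper holomorphic map $\Omega\to\Omega'$ is a totally geodesic isometric embedding, up to a normalizing constant.
\end{Thm}

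If the target has larger rank, there are also maps such as $Z\mapsto\operatorname{diag}(Z,h(Z))$ with $h$ arbitrary. For type I domains of suitable sizes, Kim--Zaitsev \cite{KZ} showed that there are no others among maps that are smooth near a boundary point, and Chan \cite{C} obtained such results without smoothness. The general statement is due to Kim, Mok and Seo. Recall that a holomorphic totally geodesic isometric embedding between irreducible domains of the same rank is a \emph{standard embedding}. Their definition also allows one to follow it by the inclusion of a characteristic subdomain, which we shall not need to do.

\begin{Thm}[{\cite[Theorem 1.2]{KMS}}]\label{main}
Let $\Omega,\Omega'$ be irreducible bounded symmetric domains of ranks $q,q'$ with $2\le q'<2q-1$. Assume that they have the same type, or that $\Omega$ has type III and $\Omega'$ has type I. Let $f\colon\Omega\to\Omega'$ be proper and holomorphic. Then, up to automorphisms,
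$$f=\imath\circ(F_1\times F_2),$$
where $F_1\colon\Omega\to\Omega_1'$ is a standard embedding, $F_2\colon\Omega\to\Omega_2'$ is a holomorphic map to a bounded symmetric domain or a point, and $\imath\colon\Omega_1'\times\Omega_2'\to\Omega'$ is a holomorphic totally geodesic embedding for the canonical K\"ahler--Einstein metrics. Moreover, $f$ is a totally geodesic isometric embedding for the Kobayashi metrics.
\end{Thm}

\begin{Thm}[{\cite[Theorem 1.3]{KMS}}]\label{nonexistence}
If $q'<2q-1$, there is no proper holomorphic map from a domain of rank $q$ to one of rank $q'$ when their types are $(\mathrm{I},\mathrm{III})$, $(\mathrm{II},\mathrm{I})$ or $(\mathrm{II},\mathrm{III})$.
\end{Thm}

The generalized Whitney maps of Seo \cite{S} show that Theorem~\ref{main} fails for type I domains when $q'=2q-1$.

The proof in \cite{KMS} constructs a moduli map for each intermediate rank. It analyzes these maps by moving frames on CR manifolds and by the theory of varieties of minimal rational tangents, including Cartan--Fubini extension and the recognition of symplectic Grassmannians. We use none of these tools, and prove instead the following statement about matrices. Write $A\perp B$ if $A^*B=0$ and $AB^*=0$. A \emph{tripotent} is a partial isometry, and it is \emph{minimal} if it has the least positive rank in the given space of matrices.

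\begin{Thm}\label{matrix}
Let $\Omega\subset V$ and $\Omega'\subset V'$ be domains of type I, II or III in their matrix realizations, of ranks $q$ and $q'<2q-1$. The two types need not agree. Let $f\colon\Omega\to\Omega'$ be proper and holomorphic with $f(0)=0$. Then $f=\Phi+h$, where
\begin{enumerate}
\item $\Phi\colon V\to V'$ is a linear isometry which sends minimal tripotents to minimal tripotents and satisfies $\Phi(zz^*z)=\Phi(z)\Phi(z)^*\Phi(z)$;
\item $h(z)\perp\Phi(z')$ for all $z\in\Omega$ and $z'\in V$.
\end{enumerate}
\end{Thm}

This includes the pairs $(\mathrm{I},\mathrm{II})$ and $(\mathrm{III},\mathrm{II})$, which are left open in \cite{KMS}. Its proof needs only classical function theory and linear algebra. Theorem~\ref{tsai} is used only for the types IV, V and VI in Theorem~\ref{main}, where the two ranks are equal; these cases are settled in the same way in \cite{KMS}.

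The strategy is to prove first that $\|df_0(e)\|=1$ for every minimal tripotent $e$. Every $e$ lies in a copy of $D^{III}_q$, so for this purpose the source may be taken of type III, whose maximal boundary components are parametrized by the lines in a real symplectic vector space. The boundary values of $f$ give a polynomial map on that space which preserves orthogonality. Its values and first derivatives would span an isotropic subspace too large for the target, unless a certain Schur complement vanishes. This vanishing forces equality in the Schwarz lemma. What remains is a question about the linear map $df_0$.

Several ideas come from earlier work. The use of radial limits and of rational extension in Section~\ref{induced} is that of Mok--Tsai \cite{MT} and Tsai \cite{Ts}. Induced maps on generalized balls appear in Ng \cite{N}, Seo \cite{S}, Chan \cite{C} and \cite{KMS}. Lemma~\ref{schur} is a symplectic relative of the theorem of Baouendi--Ebenfelt--Huang \cite{BEH} on hyperquadrics with small signature difference. The idea of proving such theorems by counting dimensions of orthogonal subspaces is due to Gao--Ng \cite{GN}; see also Gao \cite{G} for maps that extend across the boundary. For square matrices, the conclusion of Section~\ref{linear} is closely related to the description of linear isometries by Cheung--Li--Poon \cite{CLP}. None of the results mentioned in this paragraph is assumed in the proof of Theorem~\ref{matrix}.

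The article is organized as follows. Section~\ref{prelim} fixes notation. In Section~\ref{induced} we construct the polynomial map, and in Section~\ref{rigid} we use it to show that $\|df_0(e)\|=1$. Section~\ref{linear} constructs $\Phi$. The theorems are proved in Section~\ref{proofs}.

\section{Preliminaries}\label{prelim}

\subsection{Classical domains}
The domains $D^I_{p,q}$ $(q\le p)$, $D^{II}_\ell$ $(q=[\ell/2])$ and $D^{III}_q$ of rank $q$ are the open unit balls, for the operator norm, of the spaces $V$ of all $p\times q$, skew-symmetric $\ell\times\ell$, and symmetric $q\times q$ complex matrices. The \emph{rank} of a tripotent $c=cc^*c\in V$ is its matrix rank, divided by two in type II. Note that $\|A+B\|=\max(\|A\|,\|B\|)$ if $A\perp B$. The following facts come from the singular value decomposition and its symmetric and skew-symmetric versions; see \cite{L}.

\begin{enumerate}
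\item[(P1)] Every $z\in V$ is a sum $\sum_{i=1}^q t_ie_i$ with $t_i\ge0$ and mutually orthogonal minimal tripotents $e_i$.
\item[(P2)] The connected compact group $K$ of maps $z\mapsto U_1zU_2$ (type I) or $z\mapsto UzU^t$ (types II, III), with $U_1,U_2,U$ unitary, is transitive on the tripotents of each rank.
\item[(P3)] For a tripotent $c$ of rank two, the space $V(c)=\{z\in V:z=cc^*zc^*c\}$ has dimension $4$, $6$, $3$ in types I, II, III respectively. It is a Jordan algebra with involution, where
$$a\circ b=\tfrac12(ac^*b+bc^*a),\qquad a^\star=ca^*c,$$
and $aa^*a=2(a\circ a^\star)\circ a-(a\circ a)\circ a^\star$. Its self-adjoint elements are the $se_1+te_2$, where $s,t\in\R$ and $c=e_1+e_2$ is a splitting into orthogonal minimal tripotents.
\end{enumerate}
If $q\ge2$, any two minimal tripotents lie in a common $V(c)$. Indeed, the span of their ranges and the span of their initial spaces can be enlarged to dimension two, or four in type II.

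\subsection{The Schwarz lemma}
Until the end of Section~\ref{linear}, $f$ is as in Theorem~\ref{matrix} and $L=df_0$. In particular $q\ge2$. The elements of $V'$ are $m\times n$ matrices with $n\le m$. Put $\delta=2$ if $\Omega'$ has type II, and $\delta=1$ otherwise. Then $n\le 2q'+1$ in the first case and $n=q'$ in the second, so
\begin{equation}\label{bound}
n<(2q-1)\delta .
\end{equation}
By the Schwarz lemma, $\|f(z)\|\le\|z\|$ and $\|L(z)\|\le\|z\|$. By the \emph{maximum principle} we mean that a holomorphic vector-valued function on a domain is constant if its Euclidean norm $|\cdot|$ attains a maximum. The unit disc is denoted by $\Delta$.

\begin{Lem}\label{schwarz}
Let $c\in V$ and $d\in V'$ be nonzero tripotents with $L(c)-d\perp d$. If $\zeta\in\Delta$, $w\in\Omega$ and $w\perp c$, then $f(\zeta c+w)-\zeta d\perp d$. In particular, $L(w)\perp d$.
\end{Lem}

\begin{proof}
Let $x$ be in the initial space of $d$. The function $\zeta^{-1}f(\zeta(c+w))x$ is holomorphic in $(\zeta,w)$, has norm at most $|x|$, and equals $dx$ at $(0,0)$. So it is constant. Thus $f(\zeta c+w)x=\zeta dx$ for $\|w\|<|\zeta|$, and hence for all $(\zeta,w)$. The same argument applies to the transposed matrices.
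\end{proof}

\section{The induced polynomial map}\label{induced}

In this section $\Omega=D^{III}_q$. Give $W=\C^q\oplus\C^q$ and $W'=\C^n\oplus\C^m$ the Hermitian forms
$$\la(u,v),(u',v')\ra=u'^*u-v'^*v,\qquad [(x,y),(x',y')]=x'^*x-y'^*y.$$
We use the second formula also for matrices whose columns lie in $W'$. A vector of $W$ is \emph{real} if it has the form $(u,\bar u)$. The real vectors make up a real form $W_\R$ of $W$, on which $-i\la\cdot,\cdot\ra$ is a real symplectic form.

For $A\in\overline{\Omega'}$, the form $[\cdot,\cdot]$ is positive semidefinite on the graph $\Gamma_A=\{(x,Ax)\}$. Hence the null vectors in $\Gamma_A$ form a subspace $N_A$ on which the form vanishes identically, and $N_A\ne0$ if $\|A\|=1$.

Let $\F=\C$ if $\delta=1$. If $\delta=2$, let $\F$ be the real algebra of quaternions $\left(\begin{smallmatrix}a&b\\-\bar b&\bar a\end{smallmatrix}\right)$. In both cases every nonzero element of $\F$ has an inverse in $\F$.

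\begin{Pro}\label{poly}
There is a homogeneous polynomial map $X=(x,y)$ from $W$ to the $(n+m)\times\delta$ matrices, of rank $\delta$ at some real vector, such that
\begin{gather}
f(Z)\,x(u,Zu)=y(u,Zu)\qquad(Z\in\Omega,\ u\in\C^q),\label{section}\\
[X(\xi),X(\eta)]=\la\xi,\eta\ra\, Q(\xi,\eta)\qquad(\xi,\eta\in W).\label{orth}
\end{gather}
Here $Q$ is a $\delta\times\delta$ matrix of polynomials in $(\xi,\bar\eta)$, and $Q(\xi,\eta)\in\F$ for real $\xi,\eta$.
\end{Pro}

For $\xi=(u,v)$ in the cone $W^+=\{|v|<|u|\}$, define
$$\Omega_\xi=\{Z\in\Omega:Zu=v\},\qquad \Lambda(\xi)=\bigcap_{Z\in\Omega_\xi}\Gamma_{f(Z)}.$$
The convex set $\Omega_\xi$ is nonempty. To see this, use $K$ and scaling to arrange that $u=(1,0,\dots,0)$ and $v=(\alpha,\beta,0,\dots,0)$ with $\beta$ real. Then $\left(\begin{smallmatrix}\alpha&\beta\\ \beta&-\bar\alpha\end{smallmatrix}\right)\oplus0$ has norm $|v|$ and lies in $\Omega_\xi$.

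\begin{Lem}\label{rational}
There are an integer $k\ge0$ and a homogeneous polynomial $(n+m)\times k$ matrix $Y$ on $W$ whose columns form a basis of $\Lambda(\xi)$ for all $\xi$ outside a proper analytic cone $\Sigma\subset W^+$.
\end{Lem}

\begin{proof}
Locally in $\xi$, the affine spaces $\{Z=Z^t:Zu=v\}$ have a holomorphic parametrization $Z(\xi,t)$ with $Z(\xi,t)\in\Omega$ for small $t$. By the identity theorem, $\Lambda(\xi)$ is the common kernel of the matrices $(f(Z(\xi,t)),-I_m)$ with $t$ small, and these are holomorphic in $\xi$. Hence $\dim\Lambda(\xi)$ takes its least value $k$ off a proper analytic subset of the connected manifold $\mathbb P(W^+)$. By Cramer's rule, the basis of $\Lambda(\xi)$ that projects to the standard basis of a suitable fixed coordinate $k$-plane has entries meromorphic on $\mathbb P(W^+)$.

Every meromorphic function $\psi$ on $\mathbb P(W^+)$ is rational. Indeed, let $\psi$ be holomorphic at $[\xi_0]$. Since $q\ge2$, we can complete $\xi_0$ to a basis $\xi_0,\dots,\xi_{2q-1}$ such that each plane $\operatorname{span}(\xi_0,\xi_j)$ is positive definite. In the chart $[\xi_0+\sum t_j\xi_j]$, every coordinate line through a point near $t=0$ is then a projective line contained in $\mathbb P(W^+)$, and $\psi$ is rational on it. By Hurwitz's theorem, a holomorphic function on a polydisc that is rational in each variable separately is rational \cite[Chapter IX]{BM}. Clearing denominators gives $Y$.
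\end{proof}

Call a polynomial map $W\to W'$ a \emph{section} if it satisfies \eqref{section}. The map $(Z,u)\mapsto(u,Zu)$ is a submersion where $u\neq0$. So a polynomial map is a section as soon as its value at each $\xi\in W^+\setminus\Sigma$ lies in $\Lambda(\xi)$. In particular, the columns of $Y$ are sections. Write $\mathcal Y(\xi)$ for their span at $\xi$.

\begin{Lem}\label{boundary}
For $\xi$ in a dense subset of $W_\R$, the matrix $Y(\xi)$ has rank $k$, and there is $A\in\partial\Omega'$ with
$$0\ne N_A\subset\mathcal Y(\xi)\subset\Gamma_A .$$
\end{Lem}

\begin{proof}
The vectors $(u,\bar u/2)$ form a real form of $W$, so $(u,\bar u/2)\notin\Sigma$ for a dense set of unit vectors $u$. Fix such a $u$. Put $e=\bar uu^*$ and $\Omega_0=\{w\in\Omega:wu=0\}$. Then $\Omega_0\perp e$, and $\Omega_{(u,\zeta\bar u)}=\zeta e+\Omega_0$ for $\zeta\in\Delta$. Choose a dense sequence $w_0=0,w_1,\dots$ in $\Omega_0$. By Fatou's theorem, all the limits
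$$A_j=\lim_{r\nearrow1}f(r\zeta e+w_j)$$
exist for almost every $\zeta\in\partial\Delta$.

The linear system $f(\zeta e+w_j)x=y$ $(j\ge0)$ has rank $n+m-k$ at $\zeta=1/2$. A minor of that size which is nonzero there is a bounded holomorphic function of $\zeta$, so by the Riesz uniqueness theorem its radial limits are nonzero almost everywhere. Thus $\dim\bigcap_j\Gamma_{A_j}\le k$ for almost every $\zeta\in\partial\Delta$. This intersection contains the columns of $Y(u,\zeta\bar u)$, which are independent for all but finitely many $\zeta$. Hence
$$\mathcal Y(u,\zeta\bar u)=\bigcap_j\Gamma_{A_j}\qquad\text{for almost every }\zeta\in\partial\Delta.$$

Fix such a $\zeta$ and put $A=A_0$. Since $f$ is proper, $\|A\|=1$. By Montel's theorem there is a holomorphic map $g\colon\Omega_0\to\overline{\Omega'}$ with $g(w_j)=A_j$. If $|Ax|=|x|$, the maximum principle shows that $g(w)x$ is constant. So $N_A\subset\bigcap_j\Gamma_{A_j}\subset\Gamma_A$.

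Finally, if $\lambda^2=\zeta$, then $(u,\zeta\bar u)$ is $\lambda$ times the real vector $(\bar\lambda u,\lambda\bar u)$. The nonzero real multiples of the vectors so obtained are dense in $W_\R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{poly}]
By Lemma~\ref{boundary}, $k\ge1$ and the Gram matrix $[Y(\xi),Y(\xi)]$ is singular for all real $\xi$. Its entries are homogeneous polynomials on $W_\R$. So it annihilates a nonzero homogeneous polynomial vector $\gamma$, which we extend holomorphically to $W$. Then $X_1=Y\gamma$ is a nonzero section whose values on $W_\R$ are null vectors. If $\delta=1$, take $X=X_1$.

If $\delta=2$, consider the antilinear map $J(x,y)=(\bar y,-\bar x)$ of $W'$, for which $J^2=-1$. It preserves $N_A$ for each $A\in\overline{\Omega'}$. Indeed, $y=Ax$ and $|y|=|x|$ give $A^*y=x$, and since $A^t=-A$ this says $A\bar y=-\bar x$. Let $X_2$ be the polynomial map that equals $JX_1$ on $W_\R$. At the points of Lemma~\ref{boundary} we have $X_1(\xi)\in N_A$, so $X_2(\xi)\in N_A\subset\mathcal Y(\xi)$. Hence the matrix $(Y,X_2)$ has rank at most $k$ on all of $W$, and $X_2$ is a section. It too is null on $W_\R$. Take $X=(X_1,X_2)$. As $J$ has no eigenvector, $X$ has rank two at every real vector where $X_1\ne0$.

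Now let $\xi=(u,\bar u)$ and $\eta=(u',\bar u')$ satisfy $\la\xi,\eta\ra=0$. Then $u'^*u$ is real, so $u,u'\in U\R^q$ for some unitary $U$. The symmetric unitary matrix $S=\bar UU^*$ sends $u$ to $\bar u$ and $u'$ to $\bar u'$. Let $A$ be a limit point of $f(rS)$ as $r\nearrow1$. By \eqref{section}, the columns of $X(\xi)$ and $X(\eta)$ lie in $\Gamma_A$. They are null, so they lie in $N_A$, and $[X(\xi),X(\eta)]=0$.

Thus the polynomial matrix $[X(\xi),X(\eta)]$ vanishes on the zero set of the irreducible indefinite quadratic form $-i\la\xi,\eta\ra$ on $W_\R\times W_\R$. It is therefore divisible by this form. The resulting identity extends holomorphically in $(\xi,\bar\eta)$, which gives \eqref{orth}.

If $\delta=2$ and $\xi,\eta$ are real, the definition of $J$ shows that $[X(\xi),X(\eta)]$ has the form $\left(\begin{smallmatrix}\alpha&\beta\\ \bar\beta&-\bar\alpha\end{smallmatrix}\right)$. Dividing by the imaginary number $\la\xi,\eta\ra$ gives an element of $\F$. By continuity, $Q(\xi,\eta)\in\F$ also when $\la\xi,\eta\ra=0$.
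\end{proof}

\section{Rigidity of the induced polynomial map}\label{rigid}

The aim of this section is the following statement, for $\Omega$ of any of the three types.

\begin{Pro}\label{length}
For every minimal tripotent $e\in V$ we have $\|L(e)\|=1$.
\end{Pro}

The symmetric $q\times q$ matrices embed isometrically in $V$, with minimal tripotents going to minimal tripotents. One pads with zeros the matrix $Z$ in type I, and the matrix $\left(\begin{smallmatrix}0&Z\\-Z&0\end{smallmatrix}\right)$ in type II. By (P2) we may assume that the image contains $e$. The restriction of $f$ is still proper, so it suffices to treat $\Omega=D^{III}_q$.

Let $X$ and $Q$ be as in Proposition~\ref{poly}, and note that $Q(\eta,\xi)=Q(\xi,\eta)^*$. For a unit vector $u$, put $e=\bar uu^*$ and $\eta_\zeta=(u,\zeta\bar u)$. By \eqref{section} and \eqref{orth},
\begin{equation}\label{disc}
x(\eta_\zeta)^*\big(I-f(\zeta e)^*f(\zeta e)\big)x(\eta_\zeta)=(1-|\zeta|^2)\,Q(\eta_\zeta,\eta_\zeta)\qquad(\zeta\in\Delta).
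\end{equation}
Since $\|f(\zeta e)\|\le|\zeta|$, it follows that
\begin{equation}\label{hopf}
Q(\eta_\zeta,\eta_\zeta)\ge x(\eta_\zeta)^*x(\eta_\zeta)\qquad(|\zeta|\le1).
\end{equation}
At a real vector we have $x^*x=y^*y$, so $x$ and $X$ have the same rank. Taking $\zeta=1$, we see that $Q(\xi,\xi)>0$ whenever $\xi=(u,\bar u)$ and $X(\xi)$ has rank $\delta$.

\begin{Lem}\label{schur}
Let $\xi=(u_1,\bar u_1)$ with $|u_1|=1$, and suppose that $X(\xi)$ has rank $\delta$. Then
$$D(a,b):=Q(a,b)-Q(\xi,b)\,Q(\xi,\xi)^{-1}Q(a,\xi)$$
vanishes for all $a,b$ in $W_1=\{(u,v)\in W:u_1^*u=u_1^tv=0\}$.
\end{Lem}

\begin{proof}
The space $W_1$ is orthogonal to $\xi$. It is the complexification of the real symplectic space $W_1\cap W_\R$, which has dimension $2q-2$. Suppose that $D\not\equiv0$. Then $D(a,b)\ne0$ for some real $a,b\in W_1$ with $\kappa:=\la a,b\ra\ne0$. Choose a real basis $a_2,b_2,\dots,a_q,b_q$ of $W_1$ with
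$$\la a_i,a_j\ra=\la b_i,b_j\ra=0,\qquad\la a_i,b_j\ra=0\ \ (i\ne j),\qquad \la a_i,b_i\ra=\kappa.$$
The real symplectic group is connected, and it is transitive on real pairs with product $\kappa$. So after moving the basis by a general element of this group, we have $D(a_i,b_i)\ne0$ for every $i$. These matrices lie in $\F$, and are therefore invertible.

For real $a\in W_1$, let $R(a)=\big(\partial_aX(\xi),\,X(a)\big)$, a matrix with $2\delta$ columns. For real $a,b\in W_1$ and $s,t\in\R$ we have
$$\la\xi+sa,\xi+tb\ra=st\la a,b\ra,\qquad \la\xi+sa,b\ra=s\la a,b\ra .$$
Differentiating \eqref{orth} therefore gives $[X(\xi),R(b)]=0$ and
$$[R(a),R(b)]=\la a,b\ra\begin{pmatrix}Q(\xi,\xi)&Q(a,\xi)\\ Q(\xi,b)&Q(a,b)\end{pmatrix}.$$
The Schur complement of $Q(\xi,\xi)$ in the last matrix is $D(a,b)$. Hence $[R(a_i),R(b_j)]$ is invertible for $i=j$ and zero for $i\ne j$, while $[R(a_i),R(a_j)]=0$ for all $i,j$.

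It follows that the form vanishes on the span of the $(2q-1)\delta$ columns of
$$X(\xi),\ R(a_2),\ \dots,\ R(a_q).$$
These columns are independent: pairing a linear relation with $R(b_j)$ shows that it does not involve $R(a_j)$, and $X(\xi)$ has rank $\delta$. But a subspace of $W'$ on which the form vanishes projects injectively to $\C^n$. This contradicts \eqref{bound}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{length}]
The orthonormal pairs $(u,u_1)$ in $\C^q$ form a connected real-analytic manifold. So for a dense set of such pairs, $X$ has rank $\delta$ at both $(u,\bar u)$ and $\xi=(u_1,\bar u_1)$. By continuity it is enough to treat $e=\bar uu^*$ for such a pair.

Since $\eta_\zeta\in W_1$, Lemma~\ref{schur} gives
$$Q(\eta_\zeta,\eta_\zeta)=g(\zeta)^*g(\zeta),\qquad g(\zeta):=Q(\xi,\xi)^{-1/2}Q(\eta_\zeta,\xi).$$
The matrix $g$ is polynomial in $\zeta$, and $g(1)$ is invertible because $Q(\eta_1,\eta_1)>0$. Let $\chi(\zeta)$ be a column of the rational matrix $x(\eta_\zeta)g(\zeta)^{-1}$. By \eqref{hopf} we have $|\chi|\le1$ on $\Delta$, so $\chi$ has no poles there. By \eqref{disc},
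$$|\chi(\zeta)|^2-|f(\zeta e)\chi(\zeta)|^2=1-|\zeta|^2 .$$
In particular $|\chi(0)|=1$, so $\chi$ is constant by the maximum principle. Then $|f(\zeta e)\chi|=|\zeta|$, and hence $|L(e)\chi|=1$.
\end{proof}

\section{Rigidity of the differential}\label{linear}

We return to $\Omega$ of type I, II or III. For a tripotent $c\in V$, put
$$E(c)=\{x\in\C^n:|L(c)x|=|x|\}=\ker\big(I-L(c)^*L(c)\big),\qquad\mu(c)=\dim E(c),$$
and let $\phi(c)=\lim_{j\to\infty}L(c)\big(L(c)^*L(c)\big)^j$. This is the tripotent of $V'$ that equals $L(c)$ on $E(c)$ and vanishes on $E(c)^\perp$. Thus $L(c)-\phi(c)\perp\phi(c)$, and $\mu(c)$ is a multiple of $\delta$. If $c\perp c'$, Lemma~\ref{schwarz} gives $L(c')\perp\phi(c)$, so that
\begin{equation}\label{add}
L(c')E(c)=0,\qquad\phi(c)\perp\phi(c'),\qquad E(c)\oplus E(c')\subset E(c+c').
\end{equation}
With Proposition~\ref{length}, this shows that $\mu(c)\ge r\delta$ if $c$ has rank $r$. Call $c$ \emph{regular} if $\mu(c)=r\delta$.

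\begin{Lem}\label{regular}
For $r=1,2$, the regular tripotents form a dense open subset of the tripotents of rank $r$, and $\phi$ is continuous on this subset.
\end{Lem}

\begin{proof}
Regularity means that $I-L(c)^*L(c)$ has the largest possible rank $n-r\delta$. By (P2), the tripotents of rank $r$ form a connected real-analytic manifold. So it suffices to find one regular tripotent of each rank.

Take mutually orthogonal minimal tripotents $e_1,\dots,e_q$. For $i\ge2$, let $E_i$ be the orthogonal complement of $E(e_1)$ in $E(e_1+e_i)$. We claim that the sum $E(e_1)+E_2+\dots+E_q$ is direct. Suppose that $x_1+\dots+x_q=0$ with $x_1\in E(e_1)$ and $x_i\in E_i$. For $i\geq2$, the matrix $L(e_i)$ kills every $x_j$ with $j\ne i$, by \eqref{add}. So it kills $x_i$ too. Then $|L(e_1)x_i|=|L(e_1+e_i)x_i|=|x_i|$, whence $x_i\in E(e_1)\cap E_i=0$. This proves the claim.

Now $\delta+\sum_{i\ge2}\dim E_i\le n$, so by \eqref{bound} some $E_i$ has dimension less than $2\delta$. Its dimension is a multiple of $\delta$, and is at least $\mu(e_i)\ge\delta$. Hence
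$$\mu(e_i)=\delta,\qquad\mu(e_1+e_i)=\mu(e_1)+\delta .$$
Repeating the argument with $e_i$ in the place of $e_1$, we find $j\ne i$ with $\mu(e_i+e_j)=2\delta$.
\end{proof}

\begin{Lem}\label{pairs}
If $e$ and $e'$ are regular minimal tripotents, then
$$L(e')-\phi(e')\perp\phi(e).$$
\end{Lem}

\begin{proof}
Choose $c$ of rank two with $e,e'\in V(c)$. By Lemma~\ref{regular}, we may move $c,e,e'$ by an element of $K$ close to the identity and assume that $c$ is regular.

Put $d=\phi(c)$, a tripotent of rank two, and $T(z)=L(z)d^*d$ for $z\in V(c)$. For any splitting $c=e_1+e_2$, regularity and \eqref{add} give $d=\phi(e_1)+\phi(e_2)$. The matrix $L(e_1)-\phi(e_1)$ is orthogonal to both $\phi(e_1)$ and $\phi(e_2)$, hence to $d$. So $T(e_1)=\phi(e_1)$, and likewise for $e_2$. By (P3) such tripotents span $V(c)$. Therefore
\begin{equation}\label{split}
T(z)\in V'(d),\qquad L(z)-T(z)\perp d\qquad(z\in V(c)).
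\end{equation}

Since $T(se_1+te_2)=s\phi(e_1)+t\phi(e_2)$, the map $T$ is injective on self-adjoint elements, keeps them self-adjoint, and preserves their squares. So it is an injective homomorphism of Jordan algebras with involution. By the identity in (P3), $T(e)$ is a nonzero tripotent. By \eqref{split}, $L(e)$ agrees with $T(e)$ on the initial space of $T(e)$, which therefore lies in $E(e)$. As $e$ is regular, $T(e)=\phi(e)$. In the same way $T(e')=\phi(e')$, and the lemma follows from \eqref{split}.
\end{proof}

\begin{Pro}\label{Phi}
There is a linear map $\Phi\colon V\to V'$ which satisfies $(1)$ of Theorem~\ref{matrix}, preserves orthogonality of minimal tripotents, and has $L(z)-\Phi(z)\perp\Phi(z')$ for all $z,z'\in V$.
\end{Pro}

\begin{proof}
The regular minimal tripotents span $V$, by Lemma~\ref{regular} and (P1). Suppose that $\sum\lambda_je_j=0$ is a linear relation among them. Then
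$$\sum\lambda_j\phi(e_j)=-\sum\lambda_j\big(L(e_j)-\phi(e_j)\big).$$
By Lemma~\ref{pairs} this matrix is orthogonal to itself, so it is zero. Hence $\phi$, restricted to the regular minimal tripotents, extends to a linear map $\Phi$. Lemma~\ref{pairs} also gives $L(z)-\Phi(z)\perp\Phi(z')$.

By density, $\Phi$ sends every minimal tripotent to a minimal tripotent. If $e\perp e'$ are minimal, Lemma~\ref{schwarz} with $d=\Phi(e)$ gives $L(e')\perp\Phi(e)$, and so $\Phi(e')\perp\Phi(e)$. Now (P1) shows that $\Phi$ is an isometry and preserves the product $zz^*z$.
\end{proof}

\section{Proof of Theorems}\label{proofs}

\subsection{Proof of Theorem~\ref{matrix}}
Let $\Phi$ be as in Proposition~\ref{Phi}, and put $h=f-\Phi$. Write $z\in\Omega$ as $\sum t_ie_i$ according to (P1). Lemma~\ref{schwarz}, with $c=e_i$ and $d=\Phi(e_i)$, gives $f(z)-t_i\Phi(e_i)\perp\Phi(e_i)$. The $\Phi(e_j)$ are mutually orthogonal, so $h(z)\perp\Phi(e_i)$ for every $i$. Hence $h(z)\perp\Phi(z)$.

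The matrices $\Phi(z')^*h(z)$ and $h(z)\Phi(z')^*$ are holomorphic in $(z,\bar z')$ and vanish for $z'=z$. So they vanish identically.\qed

\subsection{Proof of Theorem~\ref{main}}
We may assume that $f(0)=0$. We use two standard facts about Harish-Chandra realizations \cite{L}. The totally geodesic complex submanifolds through $0$ are the unit balls of the Jordan subtriples, which for matrices are the complex subspaces closed under $A\mapsto AA^*A$. The Kobayashi distance from $0$ to $z$ is $\tanh^{-1}\|z\|$, where $\|\cdot\|$ is the spectral norm.

Suppose first that the domains have type I, II or III, and write $f=\Phi+h$ as in Theorem~\ref{matrix}. Put
$$V_1'=\Phi(V),\qquad V_2'=\{A\in V':A\perp V_1'\},\qquad\Omega_j'=\Omega'\cap V_j'.$$
The spaces $V_1'$, $V_2'$ and $V_1'\oplus V_2'$ are subtriples, and the unit ball of the last one is $\Omega_1'\times\Omega_2'$. Thus $\imath(A_1,A_2)=A_1+A_2$ is a holomorphic totally geodesic embedding of $\Omega_1'\times\Omega_2'$ in $\Omega'$. The map $F_1=\Phi\colon\Omega\to\Omega_1'$ is an isomorphism, and in particular a standard embedding. Since $\|h(z)\|\le\|f(z)\|\le\|z\|$, the map $F_2=h$ takes values in $\Omega_2'$. We obtain $f=\imath\circ(F_1\times F_2)$, and also
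$$\|f(z)\|=\max(\|z\|,\|h(z)\|)=\|z\|.$$

If both domains have type IV, both type V, or both type VI, then $q=q'$. By Theorem~\ref{tsai}, $f$ itself is a standard embedding, and we take $\Omega_1'=\Omega'$ and $\Omega_2'$ a point. Such an $f$ is an injective homomorphism of Jordan triples, so again $\|f(z)\|=\|z\|$.

In all cases $f$ preserves the Kobayashi distance from the origin and the Kobayashi length of tangent vectors there. Any point of $\Omega$ and its image can be moved to the origins. So $f$ is an isometric embedding for the Kobayashi metrics, and it carries geodesics of $\Omega$ to geodesics of $\Omega'$. Its image is therefore totally geodesic.\qed

\subsection{Proof of Theorem~\ref{nonexistence}}
Suppose that such a map exists. Let $\Phi$ be as in Proposition~\ref{Phi}, and let $c\in V$ be a tripotent of rank two. Then $\Phi(c)$ has rank two. By the description of self-adjoint elements in (P3), $\Phi$ embeds $V(c)$ in $V'(\Phi(c))$. In the three cases, the dimensions of these two spaces are $(4,3)$, $(6,4)$ and $(6,3)$, which is impossible.\qed

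\begin{thebibliography}{KMS}

\bibitem[BEH]{BEH} M. S. Baouendi, P. Ebenfelt and X. Huang, \emph{Holomorphic mappings between hyperquadrics with small signature difference}, Amer. J. Math. \textbf{133} (2011), 1633--1661.

\bibitem[BM]{BM} S. Bochner and W. T. Martin, \emph{Several Complex Variables}, Princeton University Press, 1948.

\bibitem[C]{C} S. T. Chan, \emph{Rigidity of proper holomorphic maps between type-I irreducible bounded symmetric domains}, arXiv:2009.12803.

\bibitem[CLP]{CLP} W.-S. Cheung, C.-K. Li and Y.-T. Poon, \emph{Isometries between matrix algebras}, J. Aust. Math. Soc. \textbf{77} (2004), 1--16.

\bibitem[G]{G} Y. Gao, \emph{A high-rank gap theorem for type-I bounded symmetric domains}, arXiv:2609.06348.

\bibitem[GN]{GN} Y. Gao and S.-C. Ng, \emph{Local orthogonal maps and rigidity of holomorphic mappings between real hyperquadrics}, arXiv:2110.04046.

\bibitem[KMS]{KMS} S.-Y. Kim, N. Mok and A. Seo, \emph{Proper holomorphic maps between bounded symmetric domains with small rank differences}, arXiv:2307.03390.

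\bibitem[KZ]{KZ} S.-Y. Kim and D. Zaitsev, \emph{Rigidity of proper holomorphic maps between bounded symmetric domains}, Math. Ann. \textbf{362} (2015), 639--677.

\bibitem[L]{L} O. Loos, \emph{Bounded Symmetric Domains and Jordan Pairs}, lecture notes, University of California, Irvine, 1977.

\bibitem[MT]{MT} N. Mok and I-H. Tsai, \emph{Rigidity of convex realizations of irreducible bounded symmetric domains of rank $\ge2$}, J. Reine Angew. Math. \textbf{431} (1992), 91--122.

\bibitem[N]{N} S.-C. Ng, \emph{Holomorphic double fibration and the mapping problems of classical domains}, Int. Math. Res. Not. (2015), 291--324.

\bibitem[S]{S} A. Seo, \emph{New examples of proper holomorphic maps among symmetric domains}, Michigan Math. J. \textbf{64} (2015), 435--448.

\bibitem[Ts]{Ts} I-H. Tsai, \emph{Rigidity of proper holomorphic maps between symmetric domains}, J. Differential Geom. \textbf{37} (1993), 123--160.

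\bibitem[TH]{TH} A. E. Tumanov and G. M. Henkin, \emph{Local characterization of analytic automorphisms of classical domains}, Dokl. Akad. Nauk SSSR \textbf{267} (1982), 796--799.

\end{thebibliography}

\end{document}
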